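\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\kt}{\tilde\kappa}
\begin{document}

\title{Exact Bouncing Cosmology in $f(Q)$ Symmetric Teleparallel Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth, single-valued Lagrangian $f(Q)=\kappa Q+O(Q^2)$, with $f_Q>0$, which has the bounce of Loop Quantum Cosmology as an exact solution for all times. The same function works, with the same critical density, for every causal barotropic fluid of positive pressure, and no order reduction is involved. If one parameter may depend on the pressure at the bounce, a quadratic polynomial suffices and $Q$ stays bounded. The flat connection is smooth everywhere but does not share the symmetries of the metric. We prove that this is unavoidable: with a homogeneous and isotropic connection, no model with $f_Q>0$ reproduces the bounce for $p=w\rho$ and $-1/3<w\le1$.
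\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) traces an expanding universe filled with ordinary matter back to a singularity. Quantum effects are expected to change this conclusion, and Loop Quantum Cosmology (LQC) gives a definite proposal. Its effective Friedmann equation \cite{APS,Singh} is
\begin{equation}
H^2=\frac{\rho}{3\kappa}\left(1-\frac{\rho}{\rho_c}\right),\qquad \kappa=\frac{1}{8\pi G_N},
\label{LQC}
\end{equation}
so that contraction turns into expansion at the critical density $\rho_c$.

It is natural to ask which covariant actions contain this dynamics. Answers have been given in Palatini $f(R)$ gravity for a massless scalar \cite{OS}, in metric $f(R)$ gravity after order reduction \cite{Sotiriou}, and with the help of an additional mimetic \cite{CM,LLNW} or cuscuton \cite{AG} field.

In symmetric teleparallel gravity the connection is flat and torsionless, and the Lagrangian is a function $f(Q)$ of the non-metricity scalar \cite{BHK}. The choice $f=\kappa Q$ is equivalent to GR. Bajardi, Vernieri and Capozziello \cite{BVC} matched this theory to Eq.~\eqref{LQC} by order reduction and obtained
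\begin{equation}
f(Q)=\kappa Q+\frac{\kappa^2Q^2}{6\rho_c}+\tilde c_1\sqrt Q .
\label{BVCf}
\end{equation}
The agreement holds to first order in $\rho/\rho_c$ and does not reach the bounce. In their setting $Q=6H^2$, and the unreduced equation $\rho=\kappa Q/2+\kappa^2Q^2/(4\rho_c)$ allows $H=0$ only at $\rho=0$.

The all-order function for $Q=6H^2$ is known from the torsion formulation \cite{BHO,AHO}. It has two branches, because Eq.~\eqref{LQC} assigns two densities to one value of $H^2$. Zhang, Lan and Miao \cite{ZLM} have shown, again for $Q=6H^2$, that no analytic $f$ with $f(0)=0$ can bounce at positive density. A flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) metric admits two further families of homogeneous and isotropic connections \cite{Hohmann,DHK,DPRC}, which are prone to sudden singularities \cite{GJP}. More recently, Ref.~\cite{Remnant} showed, in a study of dark energy, that connections generated by moving affine frames also give FLRW field equations, and that the resulting dynamics is not unique. We use connections of this type, and claim neither the ansatz nor the non-uniqueness as new. To our knowledge, no smooth single-valued $f(Q)$ has so far been shown to possess the complete LQC bounce.

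In this paper we construct such a function. It is independent of the fluid, has $f_Q>0$, and reduces to GR at $Q=0$, which the solution approaches at late times. We also show that the polynomial part of Eq.~\eqref{BVCf} has the exact bounce once the argument of its quadratic term is shifted by a suitable constant. Two obstacles must be overcome. The equation for $f_Q$ is singular at $H=0$, and the connection generically diverges wherever $f_Q$ is stationary. We therefore need a solution that crosses the singular point and remains strictly monotonic for all times.

Sec.~\ref{secF} contains the field equations and their cosmological reduction. In Sec.~\ref{secB} we prove an existence criterion for the bounce, and in Sec.~\ref{secM} we select the models. Sec.~\ref{secN} shows that their unusual features are necessary, and Sec.~\ref{secC} concludes. The homogeneous and isotropic connections are ruled out in Appendix~\ref{app}.

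\section{Non-Metric Gravity in Moving Frames}\label{secF}

Let $\Gamma$ be flat and torsionless, and let a breve denote Levi--Civita quantities. The signature is $(-+++)$. With $L^\alpha{}_{\mu\nu}=\Gamma^\alpha{}_{\mu\nu}-\breve\Gamma^\alpha{}_{\mu\nu}$ and $L_\mu=L^\lambda{}_{\lambda\mu}$, the non-metricity scalar is
\begin{equation}
Q=g^{\mu\nu}\left(L_\lambda L^\lambda{}_{\mu\nu}-L^\alpha{}_{\mu\lambda}L^\lambda{}_{\nu\alpha}\right)
=-\breve R-\breve\nabla_\alpha V^\alpha,\qquad V^\alpha=g^{\mu\nu}L^\alpha{}_{\mu\nu}-L^\alpha .
\label{Qdef}
\end{equation}
As in Ref.~\cite{BVC}, the gravitational action is $-\frac12\int\sqrt{-g}\,f(Q)\,d^4x$. Matter couples to the metric only. We define
\begin{equation}
\phi=f_Q,\qquad U=Qf_Q-f,\qquad\text{so that}\qquad dU=Q\,d\phi .
\end{equation}

The variation of the action equals that of $\frac12\int\sqrt{-g}\,(\phi\breve R-V^\alpha\partial_\alpha\phi+U)\,d^4x$, with $\phi$ and $U$ held fixed. The terms in $\delta\breve\Gamma$ cancel, and the trace-reversed metric equation is
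\begin{equation}
\phi\breve R_{\mu\nu}+\tfrac12Ug_{\mu\nu}-L^\alpha{}_{\mu\nu}\partial_\alpha\phi+L_{(\mu}\partial_{\nu)}\phi=T_{\mu\nu}-\tfrac12Tg_{\mu\nu}.
\label{metric}
\end{equation}
The variations $\delta\Gamma^\alpha{}_{\mu\nu}=\nabla_\mu\nabla_\nu\epsilon^\alpha$, which keep the connection flat and torsionless, give
\begin{equation}
\nabla_\mu\nabla_\nu\left[\sqrt{-g}\left(g^{\mu\nu}\partial_\alpha\phi-\delta^\mu_\alpha\,g^{\nu\lambda}\partial_\lambda\phi\right)\right]=0 .
\label{conn}
\end{equation}
For constant $Q$ these are the Einstein equations with coupling $\phi$ and vacuum energy $-U/2$.

Anisotropy costs little extra work, so we take $ds^2=-dt^2+\sum_ia_i(t)^2(dx^i)^2$ on $\mathbb R^4$, with a comoving perfect fluid obeying $\dot\rho=-3H(\rho+p)$. Here $a^3=a_1a_2a_3$ and $H=\dot a/a$. We also set $H_i=\dot a_i/a_i$ and $\sigma^2=\sum_i(H_i-H)^2$. The FLRW case is $\sigma=0$.

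We choose the connection that vanishes in the coordinates
\begin{equation}
\xi^0=t,\qquad \xi^i=M^i{}_j(t)\,x^j,
\label{frame}
\end{equation}
where $M(t)$ is invertible. This is a subclass of the frames of Ref.~\cite{Remnant}. It is the coincident gauge with a shift vector linear in position, and Ref.~\cite{BVC} corresponds to constant $M$. With $S=M^{-1}\dot M$ and $s=\tr S$, the nonzero components in the coordinates $(t,x^i)$ are
\begin{equation}
L^0{}_{ij}=-H_i\,g_{ij},\qquad L^i{}_{0j}=S^i{}_j-H_i\,\delta^i_j,\qquad L^i{}_{00}=[(\dot S+S^2)x]^i .
\end{equation}
Hence $L_0=s-3H$ and $L_i=0$. The position-dependent component $L^i{}_{00}$ drops out of Eq.~\eqref{Qdef}, leaving
\begin{equation}
Q=6H^2-\sigma^2-3Hs+\tr S^2 .
\label{Qframe}
\end{equation}

Thus $\phi=\phi(t)$, and the off-diagonal components of Eq.~\eqref{metric} vanish. We use $\breve R^i{}_i=\dot H_i+3HH_i$ (no sum) and $\breve R_{00}=-3\dot H-3H^2-\sigma^2$. The diagonal components are then equivalent to
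\begin{align}
2\frac{d}{dt}(\phi H)+6\phi H^2+U&=\rho-p,\label{master}\\
\phi\,a^3(H_i-H)&=\Sigma_i,\label{shear}\\
s\,\dot\phi&=\rho+p+2\frac{d}{dt}(\phi H)+\phi\sigma^2,\label{seq}
\end{align}
where the $\Sigma_i$ are constants with zero sum.

We evaluate Eq.~\eqref{conn} in the coordinates \eqref{frame}, where $\nabla=\partial$. There $\sqrt{-g}=D\equiv a^3/\det M$. With $v=\dot MM^{-1}\xi$ we have $g^{00}=-1$ and $g^{0i}=-v^i$, while $g^{ij}+v^iv^j$ depends only on $t$. The spatial components of Eq.~\eqref{conn} are spatial derivatives of a function of $t$, so they vanish. The time component is
\[
\partial_i\partial_\nu(D\dot\phi\,g^{i\nu})=-\frac{d}{dt}(Ds\dot\phi)-D\dot\phi\,(s^2+\tr S^2)=0 .
\]
Since $\dot D=(3H-s)D$, this reads
\begin{equation}
\frac{d}{dt}(s\dot\phi)+3Hs\dot\phi+\dot\phi\,\tr S^2=0 .
\label{connred}
\end{equation}
Equation \eqref{connred} follows from the others. Indeed, Eqs.~\eqref{master} and \eqref{seq} give $s\dot\phi=2\rho-6\phi H^2-U+\phi\sigma^2$. Differentiating, and using Eq.~\eqref{shear} and matter conservation, we find
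\[
\frac{d}{dt}(s\dot\phi)=-6Hs\dot\phi+(6H^2-\sigma^2-Q)\dot\phi ,
\]
which is Eq.~\eqref{connred} by Eq.~\eqref{Qframe}.

Conversely, suppose that smooth functions $a(t)$ and $Q(t)$ solve Eq.~\eqref{master} on $\mathbb R$, with $\phi>0$ and $\dot\phi\ne0$. Choose the $\Sigma_i$, define the $H_i$ by Eq.~\eqref{shear}, and define $s$ by Eq.~\eqref{seq}. For any constant $m\neq0$, set
\begin{equation}
S=\begin{pmatrix}s/3&m&0\\ \nu&s/3&0\\0&0&s/3\end{pmatrix},\qquad
\nu=\frac{Q-6H^2+\sigma^2+3Hs-s^2/3}{2m}.
\end{equation}
Then Eq.~\eqref{Qframe} holds. The linear equation $\dot M=MS$ has a smooth invertible solution on $\mathbb R$, so Eq.~\eqref{frame} defines global coordinates. We have shown the following.

\medskip\noindent\textbf{Lemma 1.} \emph{A smooth solution of Eq.~\eqref{master} on $\mathbb R$, with conserved matter, $\phi>0$ and $\dot\phi\neq0$, gives for every choice of the $\Sigma_i$ a smooth solution of both Eqs.~\eqref{metric} and \eqref{conn} on $\mathbb R^4$.}

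\section{Bouncing Cosmology without Order Reduction}\label{secB}

We consider two classes of matter:
\begin{itemize}
\item[(A)] causal barotropic fluids of positive pressure, that is, smooth $p(\rho)$ with $0<p\le\rho$ and $0\le dp/d\rho\le1$, which include radiation and the massless scalar;
\item[(B)] dust, radiation or any mixture of the two, together with a vacuum energy $0\le\rho_\Lambda<\rho_c/6$.
\end{itemize}
In class (A) we put $\rho_\Lambda=0$. The LQC bounce is given by
\begin{equation}
\rho=\rho_c\cos^2\theta,\qquad H=\sqrt{\frac{\rho_c}{3\kappa}}\sin\theta\cos\theta,\qquad
\dot\theta=\frac12\sqrt{\frac{3}{\kappa\rho_c}}\,(\rho+p),\qquad\theta(0)=0 .
\end{equation}
Since $0<\rho+p\le2(\rho-\rho_\Lambda)$, it is smooth for all $t$, and $\rho\to\rho_\Lambda$ as $|t|\to\infty$. The density is even in $t$, and $H=t\,\eta(t)$ with $\eta$ smooth, even and positive. The curvature is bounded, and causal geodesics are complete because $a\ge a(0)$. We also have
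\begin{equation}
2\kappa\dot H=-(\rho+p)\left(1-\frac{2\rho}{\rho_c}\right),\qquad
2\kappa(\dot H+3H^2)=\rho-p+\frac{2\rho p}{\rho_c}.
\label{Hdot}
\end{equation}

On this background Eq.~\eqref{master} becomes
\begin{equation}
2H\dot\phi=F\equiv-U-W,\qquad
W(\phi,\rho)=\left(\frac\phi\kappa-1\right)(\rho-p)+\frac{2\phi}{\kappa}\frac{\rho p}{\rho_c}.
\label{ode}
\end{equation}
Writing $p'=dp/d\rho$, we have
\[
\partial_\rho W=\left(\frac\phi\kappa-1\right)(1-p')+\frac{2\phi}{\kappa}\frac{p+\rho p'}{\rho_c}.
\]
Fix a constant $\kt$, with $\kt\ge\kappa$ in class (A) and $\kt>\kappa/(1-3\rho_\Lambda/\rho_c)$ in class (B). Then
\begin{equation}
W>0\quad\text{and}\quad\partial_\rho W>0\qquad\text{for }\phi\ge\kt .
\label{Wpos}
\end{equation}
This is immediate in class (A). In class (B) we have $-\rho_\Lambda\le p\le\rho/3$ and $0\le p'\le1/3$, so both $W/\rho$ and $\partial_\rho W$ are at least $\frac23[(\phi/\kappa)(1-3\rho_\Lambda/\rho_c)-1]$.

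Let $f$ be smooth with $f_{QQ}\ne0$, so that $U$ is a smooth function of $\phi$ with $U'=Q$ and $U''\neq0$. We assume that the range of $f_Q$ contains the closure of an interval $I=(\kt,\phi_2)$, and impose three conditions.
\begin{itemize}
\item[(i)] $U(\kt)=0$, and $U<0$ on $I$.
\item[(ii)] Either $\phi_2<\infty$ and $U(\phi_2)=0$, or $\phi_2=\infty$ and $U=O(\phi\ln\phi)$ at infinity.
\item[(iii)] Let $p_c=p(\rho_c)$ and $Q_0=-4\dot H(0)=-2(\rho_c+p_c)/\kappa$. Then $\phi_0=f_Q(Q_0)$ lies in $I$, and
\begin{equation}
Q_0f_Q(Q_0)-2f(Q_0)=4\rho_c+\kappa Q_0 .
\label{res}
\end{equation}
\end{itemize}
We now construct a solution of Eq.~\eqref{ode} to which Lemma 1 applies.

\emph{Crossing the bounce.} The function $F(\phi,t)$ is even in $t$, and $F_\phi=-U'-2(\dot H+3H^2)$. Condition (iii) gives
\begin{equation}
F(\phi_0,0)=0,\qquad F_\phi(\phi_0,0)=2\eta(0)>0 .
\label{res2}
\end{equation}
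Substitute $\phi=\phi_0+tu$. As $W$ is affine in $\phi$, Eq.~\eqref{ode} turns into
\begin{equation}
2\eta\,\dot u=b_0(t)+b_1(t)\,u-u^2R(tu),
\label{ueq}
\end{equation}
where
\[
b_0=\frac{F(\phi_0,t)}{t^2},\qquad b_1=\frac{F_\phi(\phi_0,t)-2\eta}{t},\qquad R(z)=\int_0^1(1-\lambda)\,U''(\phi_0+\lambda z)\,d\lambda .
\]
By Eq.~\eqref{res2} and evenness, $b_0$ and $b_1$ are smooth at $t=0$. For each real $c$, the initial value $u(0)=c$ therefore gives a smooth local solution $\phi_c$ with $\phi_c(0)=\phi_0$ and $\dot\phi_c(0)=c$. It depends continuously on $c$. Uniqueness and time reversal imply
\begin{equation}
\phi_c(-t)=\phi_{-c}(t).
\label{refl}
\end{equation}

\emph{A rising solution rises forever.} Suppose that $\dot\phi=0$ at some $t>0$ with $\phi\ge\kt$. Differentiating Eq.~\eqref{ode} gives
\begin{equation}
\ddot\phi=\tfrac32(\rho+p)\,\partial_\rho W>0
\label{min}
\end{equation}
at that instant. Hence, once $\dot\phi\ge0$ at a positive time with $\phi\in I$, we have $\dot\phi>0$ afterwards. Such a solution exists and stays in $I$ for all later times. If $\phi_2<\infty$, this holds because $F(\phi_2,t)=-W<0$. If $\phi_2=\infty$, then $2H\dot\phi\le-U=O(\phi\ln\phi)$, and Gronwall's inequality bounds $\ln\phi$ on finite intervals.

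\emph{Shooting.} We use the standard topological shooting method \cite{HM}. Let $\mathcal A$ be the set of $c$ for which $\phi_c$ reaches $\kt$ at a finite positive time. Let $\mathcal B$ be the set of $c$ for which $\dot\phi_c>0$ at some positive time before $\phi_c$ leaves $I$. These sets are disjoint by the previous step. The set $\mathcal B$ is open by continuous dependence. So is $\mathcal A$, because $F(\kt,t)=-W<0$ makes the crossing transversal.

Every $c>0$ is in $\mathcal B$. For $c=0$ we have $\phi=\phi_0+\dot u(0)t^2+O(t^3)$, and
\[
2\eta(0)\dot u(0)=b_0(0)=-\tfrac12\,\ddot\rho(0)\,\partial_\rho W>0 ,
\]
since $\ddot\rho(0)=-3\eta(0)(\rho_c+p_c)$. Thus $[0,\infty)\subset\mathcal B$.

To see that $\mathcal A$ is not empty, put $c=-1/\varepsilon$, $t=\varepsilon\tau$ and $u=y/\varepsilon$. Then $\phi=\phi_0+\tau y$, and Eq.~\eqref{ueq} becomes
\[
2\eta(\varepsilon\tau)\frac{dy}{d\tau}=\varepsilon^2b_0(\varepsilon\tau)+\varepsilon\,b_1(\varepsilon\tau)\,y-y^2R(\tau y),\qquad y(0)=-1 .
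\]
This problem is regular at $\varepsilon=0$, where it reduces to $2\eta(0)\,\tau\,d\phi/d\tau=F(\phi,0)$. The function $F(\cdot,0)$ is either convex or concave. It is negative at $\kt$ and vanishes at $\phi_0$ with positive slope, so it is negative on all of $[\kt,\phi_0)$. The limiting solution leaves $\phi_0$ downwards, and therefore crosses $\kt$ at finite $\tau$. By continuity the same is true for small $\varepsilon>0$.

The real line is not a union of two disjoint nonempty open sets. Hence some $c_*$ belongs to neither $\mathcal A$ nor $\mathcal B$, and necessarily $c_*<0$. For $t>0$ the solution $\phi_{c_*}$ cannot rise and cannot reach $\kt$. It therefore exists for all $t>0$, and Eq.~\eqref{min} forces $\dot\phi_{c_*}<0$. For $t<0$, Eq.~\eqref{refl} identifies it with the mirror image of $\phi_{-c_*}$, which rises forever. So $\dot\phi_{c_*}<0$ on the whole real line.

\emph{Limits.} If $\rho_\Lambda=0$, the limits of $\phi_{c_*}$ at $t=\pm\infty$ cannot lie inside $I$. Otherwise $2H\dot\phi\to-U>0$, which is impossible for convergent $\phi$ and bounded $H$. Applying Lemma 1, we obtain our existence criterion.

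\medskip\noindent\textbf{Lemma 2.} \emph{Under conditions (i)--(iii), the LQC bounce solves all the field equations on $\mathbb R^4$, with a smooth connection and with $f_Q$ strictly decreasing in time within $I$. If $\rho_\Lambda=0$, then $f_Q$ runs from $\phi_2$ at $t=-\infty$ to $\kt$ at $t=+\infty$.}

\section{Selection of the Function $f(Q)$}\label{secM}

Once $\kt$ is fixed, the fluid enters conditions (i)--(iii) only through $Q_0$. To remove this dependence, we regard Eq.~\eqref{res} as a differential equation on the range of possible values of $Q_0$. Its general solution is
\begin{equation}
f=-2\rho_c-\kappa Q+\beta Q^2 ,
\label{middle}
\end{equation}
with $\beta$ constant. We must join this function to GR at $Q=0$ without letting $f_{QQ}$ vanish. Write
\begin{equation}
f(Q)=-2\rho_c\,G(X),\qquad X=-\frac{\kappa Q}{2\rho_c},\qquad f_Q=\kappa\,G'(X).
\label{univ}
\end{equation}
The bounce occurs at $X_0=1+p_c/\rho_c$, which lies in $[1,2]$ whenever $0\le p_c\le\rho_c$.

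Let $\chi$ be a smooth step function with $\chi=0$ for $X\le0$, $\chi(X)+\chi(1-X)=1$ and $0\le\chi'<2$. Define
\begin{equation}
G(0)=0,\qquad G'(X)=1+4X-2\chi(X)\quad\text{for }0\le X\le2 .
\label{Gdef}
\end{equation}
Extend $G$ smoothly to $\mathbb R$ so that $G'>0$ and $G''>0$ everywhere, and $G'=e^X$ for large $X$. Since $\int_0^1\chi\,dX=1/2$, we have $G(1)=2$, and so $G=1-X+2X^2$ on $[1,2]$. In terms of $Q$,
\begin{equation}
f(Q)=\begin{cases}
\kappa Q-\kappa^2Q^2/\rho_c+O(Q^3), & Q\to0,\\[3pt]
-2\rho_c-\kappa Q-\kappa^2Q^2/\rho_c, & -4\rho_c\le\kappa Q\le-2\rho_c .
\end{cases}
\end{equation}

We check the conditions with $\kt=\kappa$ and $I=(\kappa,\infty)$. Condition (i) holds because $U(\kappa)=-f(0)=0$ and $U'=Q<0$ on $I$. Condition (ii) holds because $0<-U=2\rho_c(XG'-G)\le2\rho_cXG'$ on $I$, and $X=\ln(\phi/\kappa)$ for large $X$. Condition (iii) holds because $f$ has the form \eqref{middle} at $Q_0$, and $\phi_0=\kappa(4X_0-1)\ge3\kappa$. Lemma 2 now gives our main result.

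\medskip\noindent\textbf{Theorem 1.} \emph{The function defined by Eqs.~\eqref{univ} and \eqref{Gdef} is smooth and single-valued on $\mathbb R$, with $f_Q>0$ and $f=\kappa Q+O(Q^2)$. For every fluid of class (A), this one theory has a smooth, causally geodesically complete, bouncing FLRW solution which obeys Eq.~\eqref{LQC} exactly at all times. Along it, $Q\to0$ and $f_Q\to\kappa$ as $t\to+\infty$.}
\medskip

Pure dust and a cosmological constant require $\kt>\kappa$. For any $\kt\in(\kappa,2\kappa)$ we may change $G$ on $X<1$ so that $G'(0)=\kt/\kappa$, keeping its other properties. This is possible because the required mean of $G'$ on $[0,1]$, which is $2$, lies strictly between $G'(0)$ and $G'(1)=3$. The resulting function $f=\kt Q+O(Q^2)$ has the exact bounce for all of class (A), and for all mixtures of class (B) with $p_c\ge0$ and $3\rho_\Lambda/\rho_c<1-\kappa/\kt$. For small $\rho_\Lambda/\rho_c$, the ratio $\kt/\kappa$ can be correspondingly close to one.

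If the Lagrangian may depend on $p_c$, there is a simpler choice. For $\alpha>0$ and $q>0$, take
\begin{equation}
f(Q)=\kt Q+\alpha(Q+q)^2,\qquad \phi=\kt+2\alpha(Q+q),\qquad U=\alpha(Q^2-q^2).
\label{quad}
\end{equation}
Conditions (i) and (ii) hold on $I=(\kt,\kt+4\alpha q)$, which corresponds to $|Q|<q$. Equation \eqref{res} becomes
\begin{equation}
\alpha\,q\,(q+Q_0)=W(\kt,\rho_c).
\label{qeq}
\end{equation}
The right-hand side is positive, and equals $2p_c$ when $\kt=\kappa$. There is thus exactly one positive root $q$. It satisfies $q>|Q_0|$, so condition (iii) holds too.

\medskip\noindent\textbf{Theorem 2.} \emph{Take a fluid of class (A) or (B), a constant $\kt$ as in Sec.~\ref{secB}, and any $\alpha>0$. The quadratic model \eqref{quad}, with $q$ given by Eq.~\eqref{qeq}, has the LQC bounce as a smooth exact solution, with $|Q|<q$ and $\kt<f_Q<\kt+4\alpha q$ at all times.}
\medskip

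In particular, we may keep the coefficient found by order reduction in Eq.~\eqref{BVCf}. For $p=w\rho$ with $0<w\le1$, the model is
\begin{equation}
f(Q)=\kappa Q+\frac{(\kappa Q+\lambda_w\rho_c)^2}{6\rho_c},\qquad \lambda_w=1+w+\sqrt{(1+w)^2+12w}\,.
\end{equation}
The massless scalar has $\lambda_1=6$. At late times the solution approaches $Q=-q$, where $f_Q=\kappa$ and $U=0$, so that the constant-$Q$ equations there are exactly those of GR.

In both theorems the constants $\Sigma_i$ of Lemma 1 are arbitrary. The same Lagrangians therefore have Bianchi I bounces with arbitrarily large shear, whose mean scale factor still obeys Eq.~\eqref{LQC}. If $\int dt/a^3$ converges, as it does for $p=w\rho$ with $0\le w<1$, Eq.~\eqref{shear} bounds each $a_i$ away from zero. These spacetimes are then causally geodesically complete as well.

\section{Necessary Features of the Models}\label{secN}

Theorem 1 has three unusual features. The connection is not homogeneous and isotropic, $f$ is not analytic, and $f_Q$ grows without bound in the infinite past. Appendix~\ref{app} shows that the first is unavoidable. Here we show that, for connections of the form \eqref{frame}, so are the other two. Let $f$ be any smooth function with $f_Q>0$, and let the isotropic LQC bounce be a smooth solution for a fluid of class (A).

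At $t=0$, Eq.~\eqref{seq} gives $s\dot\phi=(\rho_c+p_c)(1+\phi/\kappa)$, so $\dot\phi(0)\ne0$. The derivative of Eq.~\eqref{ode} at $t=0$ is $(Q+4\dot H)\dot\phi=0$, so $Q(0)=Q_0$. Equation \eqref{ode} at $t=0$ is then Eq.~\eqref{res}, which is therefore necessary. The unshifted model $\kappa Q+\alpha Q^2$ violates it whenever $p_c\ne0$.

If one function works for all $0<w\le1$ with the same $\rho_c$, it must have the form \eqref{middle} for $-4\rho_c<\kappa Q<-2\rho_c$. Were it analytic on an interval containing this range and $Q=0$, we would get $f(0)=-2\rho_c$ and $f_Q(0)=-\kappa$. Hence \emph{no fluid-independent model with a GR limit at $Q=0$ is analytic}. In particular, it cannot be found by summing a power series in $Q$.

Next suppose that $f(0)=0$, $f_Q(0)=\kappa$, and $Q\to0$ as $t\to+\infty$. At any zero of $\dot\phi$, Eqs.~\eqref{seq} and \eqref{Hdot} give $\phi\,(1-2\rho/\rho_c)=\kappa$, so $\phi>\kappa$. Equation \eqref{min}, which also holds for $t<0$, shows that every such point is a strict minimum. After one of them $\phi$ would increase forever, contradicting $\phi\to\kappa$.

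Thus $\phi$ is strictly monotonic in time, and so is $Q$. Since $Q_0<0$, we have $Q<0$ throughout. Then $\dot U=Q\dot\phi$ has one sign, and $U\to0$ in the future, so $U$ is bounded away from zero in the past. If $\phi$ were bounded, Eq.~\eqref{master} would give $U=-2\,d(\phi H)/dt+o(1)$ with $\phi H\to0$, which is impossible. Therefore \emph{a late-time GR limit at $Q=0$ forces $f_Q\to\infty$ as $t\to-\infty$}. The quadratic model avoids this by placing its GR limit at $Q=-q$.

\section{Conclusions}\label{secC}

We have replaced the first-order matching between $f(Q)$ gravity and LQC by an exact and global result. One smooth, single-valued Lagrangian, with positive $f_Q$ and the GR limit at $Q=0$, contains the LQC bounce of every causal barotropic fluid of positive pressure. A quadratic Lagrangian does the same with bounded $Q$, once one constant is adjusted to the pressure at the bounce. The obstruction of Ref.~\cite{ZLM} does not apply, because the bounce takes place at $Q=-2(\rho_c+p_c)/\kappa$ and not at $Q=0$.

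These are existence results. Equation \eqref{master} is a single equation for the two functions $a$ and $Q$, in line with the non-uniqueness reported in Ref.~\cite{Remnant}. The theory thus admits the LQC history without singling it out, whereas the cuscuton action of Ref.~\cite{AG} imposes Eq.~\eqref{LQC} as a constraint. Our connections are smooth at every spacetime point, but their components need not stay bounded as $|t|\to\infty$.

We have not studied inhomogeneous perturbations. Ghosts and strong coupling occur on the homogeneous and isotropic branches of $f(Q)$ gravity \cite{GBJK}, and $f_Q>0$ alone does not exclude them here. Their analysis in moving frames, and the extension to scalar fields with a potential, remain open.

\appendix
\section{Homogeneous and Isotropic Connections}\label{app}

A torsionless connection with the symmetries of the flat FLRW metric has the components
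\[
\Gamma^0{}_{00}=K,\qquad \Gamma^i{}_{0j}=\gamma\,\delta^i_j,\qquad \Gamma^0{}_{ij}=-\zeta\,g_{ij},
\]
where $K$, $\gamma$ and $\zeta$ depend on time. Flatness requires \cite{Hohmann,DHK,DPRC}
\[
\gamma\zeta=0,\qquad \dot\gamma=(K-\gamma)\gamma,\qquad \dot\zeta=-(K-\gamma+2H)\zeta .
\]
Each of $\gamma$ and $\zeta$ therefore vanishes either identically or nowhere. Equations \eqref{Qdef} and \eqref{metric} give
\begin{align}
Q&=6H^2+\frac{3}{a^3}\frac{d}{dt}\left[a^3(\zeta-\gamma)\right],\label{A1}\\
(3\gamma+\zeta)\dot\phi&=\rho+p+2\frac{d}{dt}(\phi H),\label{A2}\\
3(\gamma+\zeta)\dot\phi&=2\rho-6\phi H^2-U.\label{A3}
\end{align}

Suppose that the LQC bounce with $p=w\rho$ and $-1/3<w\le1$ is a solution, for some smooth $f$ with $\phi>0$. Up to normalization,
\[
a^3=(1+t^2/t_0^2)^{n/2},\qquad \rho=\frac{\rho_c}{1+t^2/t_0^2},\qquad n=\frac{2}{1+w}\in[1,3),
\]
with $t_0$ a positive constant. The function $\phi$ cannot be constant, since Eq.~\eqref{A2} would then require $\phi\,(1-2\rho/\rho_c)=\kappa$ at all times.

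\emph{Case $\gamma=\zeta=0$.} Here $Q=6H^2$ and $\rho=Qf_Q-f/2$, so $\rho$ is a function of $H^2$. But the densities $\rho$ and $\rho_c-\rho$ have the same $H^2$, a contradiction.

\emph{Case $\gamma\ne0$.} Differentiating Eq.~\eqref{A3} and using Eqs.~\eqref{A1} and \eqref{A2} gives $a^3\dot\phi=C$, a nonzero constant. Thus $\phi$ is strictly monotonic, and so is $Q$. Moreover $\phi=O(\ln|t|)$, and
\[
U=\rho-p-2\phi(\dot H+3H^2)-2CH/a^3 .
\]
It follows that $Q=a^3\dot U/C=O(|t|^{n-3}\ln|t|)$. Hence $Q$ tends to zero at both ends, contradicting strict monotonicity.

\emph{Case $\zeta\ne0$.} The same differentiation gives $a^5\zeta^2\dot\phi=C\neq0$, so $\phi$ and $Q$ are again strictly monotonic. By time reversal we may take $\zeta>0$. Equation \eqref{A2} at $t=0$ then shows that $\dot\phi>0$. Let $Q_\pm$ be the limits of $Q$ at $t=\pm\infty$, possibly infinite.

By Eq.~\eqref{A1}, the positive function $a^3\zeta$ has derivative $a^3(Q-6H^2)/3$. Its positivity in the past requires $Q_-\le0$. Since $\int^\infty a^3H^2dt$ diverges, its positivity in the future requires $Q>0$ at arbitrarily late times. So $Q$ increases and $Q_+>0$.

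Integrating Eq.~\eqref{A1}, we find that $\zeta$ grows at least linearly as $t\to+\infty$. Consequently $\dot\phi=O(t^{-2-5n/3})$ and $\zeta\dot\phi=O(t^{-1-5n/3})=o(t^{-2})$. Thus $\phi$ converges, and the terms of order $t^{-2}$ in Eq.~\eqref{A2} fix its limit to be $\kappa$. Equation \eqref{A3} then gives $U\to0$.

If $Q_-<0$, the same argument gives $\phi\to\kappa$ in the past, contradicting strict monotonicity. If $Q_-=0$, then $\dot U=Q\dot\phi>0$, so $U$ is negative and bounded away from zero in the past. But $0<\phi<\kappa$, so Eqs.~\eqref{A2} and \eqref{A3} give $U=-6\,d(\phi H)/dt+o(1)$ with $\phi H\to0$. This is also a contradiction.

\medskip\noindent\textbf{Theorem 3.} \emph{For $p=w\rho$ with $-1/3<w\le1$, no smooth $f$ with $f_Q>0$ has the complete LQC bounce as a solution with a smooth, homogeneous and isotropic connection.}

\end{document}
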